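# Spanning trees with small relative crossing number: a short proof and the tight bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Sharir proved that any $n$ points in the plane have a spanning tree in which a halfplane containing $w\le n/2$ points crosses $O(\sqrt w\log(n/w))$ edges. We give a one-page proof: sort the points by $x$-coordinate, attach an interval of integers to each point, and group the points by the element of that interval most divisible by 2. One further lemma improves the bound to $O(\min\{w,\sqrt{w\log(n/w)}\})$, which we show is optimal. In particular, the bound $O(\sqrt w)$ that they asked for is impossible.

## 1. Introduction

Throughout, $P$ is a set of $n$ points in the plane. A halfplane *crosses* an edge if it contains exactly one of its endpoints. Logarithms are to base 2, and
$$\lambda(w)=\log(4n/w).$$

The starting point is the following classical result.

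**Chazelle–Welzl theorem** [CW, W]. *Any $m$ points in the plane have a spanning tree in which every halfplane crosses $O(\sqrt m)$ edges.*

The main structural theorem of Har-Peled and Sharir, on which their planar relative approximations rest, is a size-sensitive version.

**Theorem A** ([HS, Theorem 3.5]). *$P$ has a spanning tree in which, for all $w\ge1$, every halfplane containing $w$ points of $P$ crosses $O(\sqrt w\,\lambda(w))$ edges. For any fixed $\delta>0$, such a tree can be constructed deterministically in $O(n^{1+\delta})$ time.*

Their statement concerns a line with $w\le n/2$ points on its lighter side. In that range $\lambda(w)\le 3\log(n/w)$.

### Previous work

The proof in [HS] bounds the weights of lines that avoid a Tukey depth polygon. It recursively bisects the pockets around this polygon by tangent lines, and follows a line through the resulting triangles and pseudo-triangles. It then joins Chazelle–Welzl trees through Steiner points on the polygon, eliminates the Steiner points, and repeats on the points inside the polygon. This is the simplest earlier proof that I know.

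Har-Peled and Sharir remark that iterating their construction gives a minor improvement, and they ask whether $O(\sqrt w)$ is possible. Sharir and Zaban [SZ] extend the construction to higher dimensions. Mulzer and Werner [MW] prove an $\Omega(\log(n/k)/\log\log(n/k))$ lower bound for the related shallow partitions. Ezra [E] and Dutta and Ghosh [DG] obtain size-sensitive discrepancy bounds by packing and partial colouring, which do not yield Theorem A. Obenaus's thesis [O] also concerns shallow stabbing numbers, but I have not been able to consult it.

### What is new

Section 2 proves the crossing bound of Theorem A without depth polygons, tangents, planar subdivisions or Steiner points. Its only external input is the Chazelle–Welzl theorem, which [HS] also uses. Section 3 obtains the running time from the same two subroutines as [HS].

Those two sections are the complete proof of Theorem A. The later sections show that the method gives more.

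**Theorem B.**

1. *$P$ has a spanning path in which, for all $w\geq 1$, every halfplane containing $w$ points crosses $O(\min\{w,\sqrt{w\lambda(w)}\})$ edges. It can be constructed deterministically in $O(n^{1+\delta})$ time.*
2. *For all integers $2\le w\le n/2$ there is an $n$-point set such that, in every spanning tree, some halfplane containing at most $w$ points crosses $\Omega(\min\{w,\sqrt{w\lambda(w)}\})$ edges.*

Write $\mu_Q(h)=|h\cap Q|/|Q|$. A set $Z\subseteq P$ is a *relative $(p,\varepsilon)$-approximation* if $|\mu_Z(h)-\mu_P(h)|\le\varepsilon\max\{\mu_P(h),p\}$ for every halfplane $h$.

**Corollary C.** *For $0<p,\varepsilon<1$, the set $P$ has a relative $(p,\varepsilon)$-approximation of size*
$$O\!\left(\frac1{\varepsilon^{4/3}p}\,\log^{1/3}\frac2p\;\log^{2/3}\frac2{\varepsilon p}\right).$$

The bound proved in [HS, Corollary 3.9] is $O\big(\varepsilon^{-4/3}p^{-1}\log^{4/3}\frac1{\varepsilon p}\big)$.

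### Borrowed ideas

Doubling the depth and applying Chazelle–Welzl to small groups come from [HS]. Choosing the element of an interval most divisible by 2 is the standard conflict-free colouring of intervals [ELRS]. Removing extreme intervals in Lemma 3 follows the idea of priority search trees and priority R-trees [Mc, ABHY]. The lower bound combines the dyadic intervals of [MW] with the usual grid example for crossing numbers.

## 2. The short proof

Any subset of $P$ cut off by a halfplane is also cut off by one whose boundary misses $P$, so it remains cut off after a small perturbation. We may therefore assume that no three points are collinear and that all $x$-coordinates are distinct. We may also assume that each halfplane is the open region below or above a nonvertical line, and we call it *lower* or *upper* accordingly.

A **ring of width $b$** is a set $R$ partitioned into *blocks* of at most $b$ points, such that each block equals $h\cap R$ for some halfplane $h$. For example, a ring of width 1 is a set in convex position. Empty blocks and rings are ignored.

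**Lemma 1.** *If $P$ is partitioned into rings $R_i$ of widths $b_i$, then $P$ has a spanning tree in which every halfplane $h$ crosses*
$$O\Big(\sum_{i:\;h\cap R_i\ne\emptyset}\sqrt{b_i}\Big)$$
*edges.*

*Proof.* A line meets the convex hulls of at most two blocks of a ring. Otherwise, take points on the line from three of these hulls. The halfplane that cuts off the block of the middle point contains that point and neither of the other two. This is impossible, because its complement is convex.

Put a Chazelle–Welzl tree on each block. In each ring, pick one point from each block. These points are in convex position, so we join them by a path along their convex hull. Finally, pick one point from each ring and join these by any path.

If $h$ misses $R_i$, it crosses no edge within $R_i$. Otherwise it crosses $O(\sqrt{b_i})$ edges in each of at most two blocks, and at most two edges of the convex path. The final path adds at most two crossings for each ring that $h$ meets. ∎

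**Lemma 2.** *Let $Q\subseteq P$ be covered by finitely many lower halfplanes, each containing at most $k$ points of $Q$. Then $Q$ can be partitioned into rings $R_s$, for $0\le s\le\log n$, where $R_s$ has width $\min\{k,2^{s+1}\}$.*

*Proof.* Let $q_1,\dots,q_m$ be the points of $Q$, with $x$-coordinates $x_1<\dots<x_m$. Among the lines bounding the given halfplanes, let $\ell_j$ be one that is highest at $x_j$. Put
$$I_i=\{\,j\in\{1,\dots,m\}: q_i\text{ lies below }\ell_j\,\}.$$

*The set $I_i$ is an interval containing $i$.* It contains $i$ because $q_i$ is covered. If $i<j<j'$, the affine function $\ell_j-\ell_{j'}$ is nonnegative at $x_j$ and nonpositive at $x_{j'}$, so it is nonnegative at $x_i$. Hence $j'\in I_i$ implies $j\in I_i$. The case $j'<j<i$ is symmetric.

Say that $j$ has *rank* $s$ if it is an odd multiple of $2^s$. Between two integers of equal rank lies one of higher rank, so each $I_i$ has a unique element $j$ of maximum rank. Put $q_i$ in the block $B_j$. Let $R_s$ be the union of the blocks $B_j$ with $j$ of rank $s$.

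Fix $j$ of rank $s$. By uniqueness, a point of $R_s$ lies below $\ell_j$ exactly when it belongs to $B_j$. Thus $R_s$ is a ring, and $|B_j|\le k$. Moreover, $j\pm2^s$ are multiples of $2^{s+1}$, so
$$q_i\in B_j\quad\Longrightarrow\quad i\in I_i\subseteq(j-2^s,\;j+2^s).\tag{1}$$
Hence $|B_j|<2^{s+1}$. ∎

By symmetry, Lemma 2 also holds for upper halfplanes.

**Proof of the crossing bound in Theorem A.** For each $q\in P$, choose a halfplane that contains $q$ and as few points of $P$ as possible. Call this number $d(q)$. Classify the points by the power of two $k$ with $k/2<d(q)\le k$, and by whether the chosen halfplane is lower or upper. Split each class into rings by Lemma 2, and apply Lemma 1 to all these rings.

A class with parameter $k$ contributes at most
$$\sum_{0\le s\le\log n}\sqrt{\min\{k,2^{s+1}\}}=O\big(\sqrt k\,\lambda(k)\big)\tag{2}$$
to the sum in Lemma 1. Indeed, the terms with $2^s<k$ total $O(\sqrt k)$, and there are at most $\lambda(k)$ other terms.

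A halfplane with $w$ points contains only points with $d(q)\le w$, so it meets only classes with $k<2w$. These values of $k$ are $K,K/2,K/4,\dots$, where $w\le K<2w$. Since $\lambda(K/2^i)\le\lambda(w)+i$, the number of crossed edges is
$$O\Big(\sum_{i\ge0}\sqrt{w/2^i}\,\big(\lambda(w)+i\big)\Big)=O\big(\sqrt w\,\lambda(w)\big).\qquad∎$$

## 3. Running time

We use the same two deterministic subroutines as [HS]. Degenerate inputs are perturbed symbolically, and constants may depend on $\delta$.

- A Chazelle–Welzl tree on $m$ points can be computed in $O(m^{1+\delta})$ time [W, M2].
- The intersection $D_k$ of all closed halfplanes containing at least $n-k$ points of $P$ can be computed in $O(n\log^4n)$ time [M1]. For $1\le k\le n/10$, it is a convex polygon with nonempty interior, by the centerpoint theorem. Each edge lies on a line through two points of $P$ that has at most $k$ points strictly beyond it.

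Compute $D_k$ for all powers of two $k\le n/10$. The points with $d(q)\le k$ are exactly those outside $D_k$, and they are covered by the open halfplanes beyond its edges. Use these halfplanes in place of the minimal ones, since the proof needs only that each contains at most $k$ points.

The remaining points have $d(q)>n/20$. Make them one ring with a single block. A halfplane that meets this ring has $w>n/20$, so the ring contributes $O(\sqrt n)=O(\sqrt w)$ crossings.

In Lemma 2, the upper envelope of the given lines yields all the $\ell_j$. Two binary searches starting from $i$ find $I_i$, and its element of maximum rank is found in $O(\log n)$ time. The paths in Lemma 1 require only convex hulls. All this takes $n\log^{O(1)}n$ time.

The blocks are disjoint, so their trees take $O(n^{1+\delta})$ time in total. This completes the proof of Theorem A. ∎

## 4. The optimal upper bound

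The dominant part of (2) comes from about $\lambda(k)$ rings of width $k$. We can make these rings narrower without using many more of them.

**Lemma 3.** *In Lemma 2, suppose that $k$ is an integer with $1\le k<2n$, and put*
$$L=\lceil\lambda(k)\rceil,\qquad c=\min\{k,L\},\qquad b=\lceil k/c\rceil.$$
*The union of the rings $R_s$ with $2^s\ge k$ can be repartitioned into at most $2c$ rings of width $2b$.*

*Proof.* Cut each block $B_j$ of these rings into *pieces* as follows. Remove, as one piece, the $b$ points whose intervals start furthest left together with the $b$ points whose intervals end furthest right. These two sets may overlap. Repeat until the block is empty, taking all the remaining points if fewer than $b$ are left.

The *span* of a piece is the union of its intervals. It is itself an interval, since they all contain $j$.

Fix an index $t$, and let $N$ be the number of spans that contain it. At most $k$ of the intervals $I_i$ contain $t$, since their points lie below $\ell_t$. In particular, $N\le k$.

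By (1), the pieces whose spans contain $t$ come from at most one block of each rank, hence from at most $L$ blocks. In such a block $B_j$, consider the last piece removed that has an interval $I\ni t$. Suppose $t\le j$, the other case being symmetric. Every earlier piece of $B_j$ has $b$ intervals that start no later than $I$ and contain $j$, and therefore contain $t$. Thus $N\le L+k/b\le L+c$. Together with $N\le k$, this gives $N\le2c$.

Colour the spans greedily in order of their left endpoints. This uses at most $2c$ colours, and spans of the same colour are disjoint. A piece from $B_j$ lies below $\ell_j$. No other piece of its colour has a point below $\ell_j$, because the span of such a piece misses $j$. So each colour class is a ring whose blocks are its pieces. ∎

**Proof of Theorem B(1).** With Lemma 3, the contribution (2) of a class becomes
$$O(\sqrt k)+2c\sqrt{2b}=O(\sqrt{kc})=O\big(\sqrt{k\lambda(k)}\big).$$
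Summing over $k<2w$ as before gives a tree with $O(\sqrt{w\lambda(w)})$ crossings.

List the vertices in the order of their first visit by a depth-first traversal. The resulting path shortcuts a walk that uses each tree edge twice, so the number of crossings at most doubles. In a path, a set of $w$ vertices also crosses at most $2w$ edges. The additional steps take $O(n\log n)$ time. ∎

## 5. The matching lower bound

**Proof of Theorem B(2).** Define the positive integers
$$L=\min\{\lfloor w/2\rfloor,\lfloor\log(n/w)\rfloor\},\qquad r=\big\lfloor\sqrt{w/(2L)}\big\rfloor,\qquad M=r2^L.$$
For $0\le s<L$, the real intervals of *scale* $s$ are
$$[\,i2^s,\,(i+j)2^s\,],\qquad 0\le i<M/2^s,\quad r\le j<2r,$$
with $i$ and $j$ integers. There are $rM/2^s$ of them. They lie in $[0,2M]$ and have lengths in $[r2^s,r2^{s+1})$. The total number of intervals is less than $2rM=2r^22^L\le n$.

Represent $[a,b]$ by the point $(a+b,ab)$. This point lies in the halfplane
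$$h_t=\{(x,y):y<tx-t^2\}$$
exactly when $(t-a)(t-b)<0$, that is, when $a<t<b$. Bring the number of points up to $n$ by adding $(0,1),(0,2),\dots$. These extra points lie in no $h_t$, and we regard them as empty intervals.

Consider the $2M$ halfplanes $h_t$ with $t=\frac12,\frac32,\dots,2M-\frac12$. For given $s$ and $j$, at most $j$ intervals contain $t$. So each $h_t$ contains at most $2r^2L\le w$ points.

The number of these halfplanes that cross an edge between intervals $I$ and $J$ is the length of $I\triangle J$. If $I$ has scale $s$, this length is at least $2^{s-1}$:

- If $J$ has scale at least $s-1$, then $I\ne J$ and all four endpoints are multiples of $2^{s-1}$.
- Otherwise $J$ has length less than $r2^{s-1}$, while $I$ has length at least $r2^s$.

Root any spanning tree at one of the extra points, and consider the edge from each nonempty interval to its parent. The total number of crossings is at least
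$$\sum_{s=0}^{L-1}\frac{rM}{2^s}\,2^{s-1}=\frac{LrM}{2}.$$
Hence some $h_t$ crosses at least
$$Lr/4=\Omega(\sqrt{wL})=\Omega\big(\min\{w,\sqrt{w\lambda(w)}\}\big)$$
edges. ∎

No point lies on the boundary of any of these halfplanes, so the example can be put in general position. Taking $w=\lfloor\log n\rfloor$ forces $\Omega(w)$ crossings. This rules out the bound $O(\sqrt w)$ asked for in [HS, Section 6].

## 6. Relative approximations

The deduction is the standard halving argument [MWW, HS].

**Proof of Corollary C.** Put $\Lambda=\log(2/p)$, and let $Q\subseteq P$ have $m\ge2/p$ points. Take every other edge of the path that Theorem B gives for $Q$. Keep one endpoint of each of these edges, independently and uniformly at random. This yields a set $Q'$ of $\lfloor m/2\rfloor$ points.

Fix a halfplane $h$ and write $\mu=\mu_Q(h)$. Only the crossed pairs and a possible unpaired point contribute to $2|h\cap Q'|-|h\cap Q|$. Halfplanes cut off $O(m^2)$ subsets of $Q$. By Hoeffding's inequality and a union bound, with probability at least $1/2$ every $h$ satisfies
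$$\big|\,2|h\cap Q'|-|h\cap Q|\,\big|=O\Big(1+\big(m\mu\log(4/\mu)\big)^{1/4}\sqrt{\log m}\Big),$$
where $\mu\log(4/\mu)$ is read as $0$ when $\mu=0$. This condition can be checked in polynomial time. Fix an outcome that satisfies it.

The function $x\log(4/x)$ increases on $(0,1]$, so
$$\mu\log(4/\mu)\le2\Lambda\max\{\mu,p\}\le 2\Lambda(\mu+p)^4/p^3.$$
Divide the previous estimate by $m$. Rounding $m/2$ adds an error of at most $1/m$, and $1/m\le p\,(pm)^{-3/4}$. For an absolute constant $C$, we obtain
$$|\mu_{Q'}(h)-\mu_Q(h)|\le\eta(m)\,\big(\mu_Q(h)+p\big),\qquad \eta(m)=\frac{C\Lambda^{1/4}\sqrt{\log m}}{(pm)^{3/4}}.$$
So one halving step multiplies $\mu(h)+p$ by a factor between $1-\eta(m)$ and $1+\eta(m)$.

Starting from $P$, halve until the current set $Z$ has at most
$$m_0=\frac{C'\Lambda^{1/3}}{\varepsilon^{4/3}p}\log^{2/3}\frac2{\varepsilon p}$$
points. The values $\eta(m)$ increase geometrically along this process, so their sum is $O(\eta(m_0))$. This is at most $\varepsilon/4$ if $C'$ is a large enough constant. The product of all the factors therefore lies between $1-\varepsilon/2$ and $1+\varepsilon/2$, and
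$$|\mu_Z(h)-\mu_P(h)|\le\frac\varepsilon2\big(\mu_P(h)+p\big)\le\varepsilon\max\{\mu_P(h),p\}.\qquad∎$$

The first inequality in the last display also gives the $(\nu,\alpha)$-samples of [HS, Theorem 3.8], with $\nu=p$ and $\alpha=\varepsilon$.
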